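\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,bm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\He}{{\scriptscriptstyle\mathsf{H}}}
\newcommand{\hv}{\bm{h}}
\newcommand{\gv}{\bm{g}}
\newcommand{\uv}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\wv}{\bm{w}}
\newcommand{\dv}{\bm{\delta}}
\newcommand{\ev}{\bm{\varepsilon}}
\newcommand{\Sm}{\bm{S}}
\newcommand{\Wm}{\bm{W}}
\newcommand{\Qm}{\bm{Q}}
\newcommand{\Vm}{\bm{V}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\defeq}{\triangleq}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\rnd{\lfloor}{\rceil}

\newtheorem{definition}{Definition}
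\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Degrees of Freedom of the Time Correlated MISO Broadcast Channel
with Delayed CSIT:\\ A Proof by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user MISO broadcast channel in which the transmitter
knows the past channel states and has an estimate of the current one with
error of order $P^{-\alpha}$. Kobayashi, Yang, Gesbert and Yi proved that
each user can obtain $\frac{2-\alpha}{3-2\alpha}$ degrees of freedom for
$\alpha\le1$, and one degree for $\alpha>1$. We give a short proof with
uncoded symbols and three channel uses. The overheard interference is
rounded to a Gaussian integer and sent as it is, and the receivers decode
by rounding. The error analysis consists of the triangle inequality and
Markov's inequality. The same argument gives the larger value
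$\frac{2+\alpha}{3}$ known from later work.
\end{abstract}

\section{Introduction}

A transmitter that serves mobile users learns their channels late, and
can only estimate what they are at present. We study this form of channel
state information at the transmitter (CSIT) in the MISO broadcast channel
with $m\ge2$ transmit antennas and two single-antenna users, each of whom
wants a private message. In slot $t$ the users observe
\begin{subequations}
\begin{align}
 y_t&=\hv_t^\T\xv_t+e_t,\\
 z_t&=\gv_t^\T\xv_t+b_t.
\end{align}
\end{subequations}
Here $\hv_t,\gv_t\in\CC^m$ are the channels,
$e_t,b_t\sim\mathcal{N}_{\CC}(0,1)$ are noises, and the input must obey
$\EE\norm{\xv_t}^2\le P$ in every slot. If the current channel is known
with mean square error $P^{-\alpha}$, $\alpha\in[0,1]$, zero-forcing (ZF)
gives $\alpha$ degrees of freedom (DoF) per user \cite{CJKR}. From past
states alone, the scheme of Maddah-Ali and Tse (MAT) obtains $\frac23$
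\cite{MAT}. Kobayashi, Yang, Gesbert and Yi \cite{KYGY} combined the two
by quantizing and multicasting the interference that ZF leaves behind,
and reached $\frac{2-\alpha}{3-2\alpha}$. Soon afterwards, the same
authors \cite{YKGY} and, independently, Gou and Jafar \cite{GJ} placed
new ZF symbols under the multicast signal. This gives
$\frac{2+\alpha}{3}$, which both papers show to be optimal under further
conditions on the fading. Schemes that chain many blocks extend the
result to general feedback \cite{CE}, to multi-antenna receivers
\cite{YYGK}, and to more users \cite{KGZE}.

To our knowledge, \cite{KYGY,YKGY,GJ} contain the simplest existing
proofs of the theorem of \cite{KYGY}. All three turn the interference
into bits, protect the bits with a channel code, and decode a Gaussian
codebook over an equivalent MIMO channel. Each layer needs its own
analysis. In \cite{KYGY} this means an overflow bound for a truncated
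quantizer, a multicast lemma, a pairwise error bound, and an outage bound
for a determinant. The scheme of \cite{GJ} keeps that quantizer and adds
further Gaussian codebooks. The rigorous treatment in \cite{YKGY} goes
through exact rate regions, for ergodic fading and growing block length.
One may ask whether these layers are needed when only the DoF is sought.

We show that they are not. The interference is rounded, and the resulting
integer, suitably amplified, is itself the channel symbol. The data are
uncoded points of a grid whose spacing grows slowly with $P$. Every
disturbance is then, with high probability, smaller than half a grid
step, and rounding removes it exactly.

The precoders and the idea of quantizing the interference are taken from
\cite{KYGY}. The three-slot layout, its power levels, and the value
$\frac{2+\alpha}{3}$ are due to \cite{YKGY,GJ}. Transmitting a quantized
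value directly, with a weaker signal in the gaps between its levels, is a
known device in zero-delay source-channel coding \cite{Floor}, and
QAM-based codes serve for the multicast step in \cite{KYGY,CE}. Our
contribution is the uncoded form of the whole scheme and its
deterministic analysis, which invokes no coding theorem and no result of
these papers.

We first recall the model and describe the scheme. We then state and
prove the theorem, and end with the Doppler example of \cite{KYGY}.

As for notation, $(\cdot)^\T$ and $(\cdot)^\He$ are the transpose and the
conjugate transpose, $\norm{\cdot}$ is the Euclidean or operator norm,
and logarithms are in base $2$. We write $\rnd{x}$ for a point of
$\ZZ[i]=\ZZ+i\ZZ$ nearest to $x$, taken entrywise for vectors. Thus
$\abs{x-\rnd{x}}\le1$, and $\rnd{x}=c$ whenever $c\in\ZZ[i]$ and
$\abs{x-c}<\frac12$.

\section{System Model}

The model is that of \cite{KYGY}.

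\begin{definition}[channel states]
The state $\Sm_t$ in slot $t$ is the $2\times m$ matrix with rows
$\hv_t^\T$ and $\gv_t^\T$.
\end{definition}

\begin{assumption}[fading]\label{as:fading}
For each $t$, the vectors $\hv_t$ and $\gv_t$ are independent and
identically distributed, with mean zero and covariance $\Id_m$, and
$\Sm_t$ has rank $2$ almost surely.
\end{assumption}

\begin{assumption}[delayed and current CSIT]\label{as:csi}
In slot $t$ the transmitter knows all earlier states, together with an
estimate $\hat{\Sm}_t$ whose rows $\hat{\hv}_t^\T,\hat{\gv}_t^\T$ satisfy
\begin{equation}
 \hv_t=\hat{\hv}_t+\dv_t,\qquad \gv_t=\hat{\gv}_t+\ev_t .
\end{equation}
Each estimate is uncorrelated with its error. Both have mean zero, and
their covariances are $(1-\sigma^2)\Id_m$ and $\sigma^2\Id_m$, where
$\sigma\le1$. The receivers know $\Sm_t$ and $\hat{\Sm}_t$.
\end{assumption}

As usual, the law of the fading is fixed, while the estimates may improve
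with $P$. Their quality is measured by
\begin{equation}
 \alpha_P\defeq-\frac{\log\sigma^2}{\log P},\qquad
 \alpha\defeq\lim_{P\to\infty}\alpha_P\in[0,\infty],
\end{equation}
where the limit is assumed to exist.

Two transmit dimensions suffice. If $\Vm$ is an $m\times2$ matrix with
independent $\mathcal{N}_{\CC}(0,1)$ entries and $\Sm$ is a fixed matrix
of rank $2$, then $\Sm\Vm$ has a density on $\CC^{2\times2}$. By Fubini's
theorem we can therefore fix one $\Vm$, scaled to norm $1$, such that
$\Sm_t\Vm$ is almost surely invertible and has no zero entry, for
$t=1,2,3$. Transmitting through $\Vm$ replaces $\Sm_t,\hat{\Sm}_t$ by
$\Sm_t\Vm,\hat{\Sm}_t\Vm$, and increases neither the power nor the
estimation errors. From now on, then, $\Sm_t$ is an invertible $2\times2$
matrix whose first column has nonzero entries $h_{t1},g_{t1}$, and
\begin{equation}\label{eq:mse}
 \EE\norm{\dv_t}^2\le m\sigma^2,\qquad \EE\norm{\ev_t}^2\le m\sigma^2 .
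\end{equation}
No other statistical property of the fading will be used.

\section{Proposed Scheme}

We recall the form of MAT used in \cite{KYGY}, and then give our code.

\subsection{The MAT Principle}

Suppose that $\uv+\vv$ is sent in slot~1, with $\uv$ meant for user~1 and
$\vv$ for user~2. After the slot, the transmitter can compute the
interferences $\eta=\hv_1^\T\vv$ and $\theta=\gv_1^\T\uv$, and it spends
two more slots announcing them. In the absence of noise,
\begin{equation*}
 \begin{bmatrix}y_1-\eta\\ \theta\end{bmatrix}=\Sm_1\uv,\qquad
 \begin{bmatrix}\eta\\ z_1-\theta\end{bmatrix}=\Sm_1\vv,
\end{equation*}
so each user finishes by inverting $\Sm_1$. If $\uv$ and $\vv$ lie on
coarse grids, it is enough to announce $\rnd{\eta}$ and $\rnd{\theta}$.
Current CSIT makes these integers small. They can then be amplified, and
new data fit in the gaps between their possible values.

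\subsection{An Uncoded Scheme with Current CSIT}

Define a grid step, an amplitude, and a leakage factor by
\begin{equation}
 \Delta\defeq\log P,\quad A\defeq\frac{\sqrt P}{\Delta^2},\quad
 \rho\defeq\max\Bigl\{\sigma,\frac1A\Bigr\}.
\end{equation}
We take $P$ so large that $\Delta,A>1$. Then $1/A\le\rho\le1$. The
amplitudes of the three slots are
\begin{equation}
 A_1\defeq A,\qquad A_2=A_3\defeq1/\rho\le A,
\end{equation}
and the constellation of slot $t$ is
\begin{equation*}
 \Cc_t\defeq\bigl\{[a\ \ a']^\T\in\ZZ[i]^2:\
 \Delta\abs{a}\le A_t,\ \Delta\abs{a'}\le\rho A_t\bigr\}.
\end{equation*}
The messages of users 1 and 2 are triples
$(\tilde{\uv}_1,\tilde{\uv}_2,\tilde{\uv}_3)$ and
$(\tilde{\vv}_1,\tilde{\vv}_2,\tilde{\vv}_3)$ in
$\Cc_1\times\Cc_2\times\Cc_3$. They are precoded as
\begin{equation}
 \uv_t=\Delta\Wm_t\tilde{\uv}_t,\qquad \vv_t=\Delta\Qm_t\tilde{\vv}_t ,
\end{equation}
where $\Wm_t$ and $\Qm_t$ are unitary matrices, determined by
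$\hat{\Sm}_t$, whose first columns are annihilated by $\hat{\gv}_t^\T$
and $\hat{\hv}_t^\T$, respectively. The interferences are
$\eta_t\defeq\hv_t^\T\vv_t$ and $\theta_t\defeq\gv_t^\T\uv_t$.

\subsubsection*{Phase 1 - Sending the data}
The first input is $\xv_1=\uv_1+\vv_1$.

\subsubsection*{Phase 2 - Sending the rounded interference and more data}
The transmitter now knows $\Sm_1$. It computes $c_2\defeq\rnd{\eta_1}$
and $c_3\defeq\rnd{\theta_1}$, and sends
\begin{equation}\label{eq:x}
 \xv_t=\uv_t+\vv_t+\frac{\Delta}{\rho}\begin{bmatrix}c_t\\0\end{bmatrix},
 \qquad t=2,3.
\end{equation}
In any slot where $\norm{\xv_t}^2$ would exceed $P$, it sends zero
instead. The power constraint thus holds for every realization.

Receiver~1 first estimates the two integers by
\begin{equation}\label{eq:dec1}
 \hat c_t=\rnd*{\frac{\rho\,y_t}{\Delta h_{t1}}},\qquad t=2,3.
\end{equation}
It then forms
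\begin{equation*}
 \tilde{\yv}_1=\begin{bmatrix}y_1-\hat c_2\\ \hat c_3\end{bmatrix},\quad
 \tilde{\yv}_t=\begin{bmatrix}y_t-\Delta h_{t1}\hat c_t/\rho\\0\end{bmatrix},
 \ \ t=2,3,
\end{equation*}
and estimates $\tilde{\uv}_t$ by
\begin{equation}\label{eq:dec2}
 \rnd*{\Delta^{-1}\Wm_t^\He\Sm_t^{-1}\tilde{\yv}_t},\qquad t=1,2,3.
\end{equation}
Receiver~2 does the same with $z_t,g_{t1},\Qm_t$ in place of
$y_t,h_{t1},\Wm_t$, using the vectors $[\hat c_2\ \ z_1-\hat c_3]^\T$ and
$[0\ \ z_t-\Delta g_{t1}\hat c_t/\rho]^\T$.

\section{Achievable Degrees of Freedom}

The fading need not be ergodic, so we measure performance at a fixed code
length, as in \cite{KYGY}.

\begin{definition}[achievable degrees of freedom]
A DoF of $r$ per user is achievable if there are codes of a fixed length,
one for each $P$, whose rate $R(P)$ in bits per channel use per user and
average error probability $P_e(P)$ satisfy
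\begin{equation*}
 \lim_{P\to\infty}\frac{R(P)}{\log P}=r,\qquad
 \lim_{P\to\infty}P_e(P)=0 .
\end{equation*}
\end{definition}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:fading} and \ref{as:csi}, every DoF up to
$d^*\defeq\frac13(2+\min\{\alpha,1\})$ per user is achievable with codes
of length $3$. In particular, so is
\begin{equation}\label{eq:d}
 d=\begin{dcases}
 \frac{2-\alpha}{3-2\alpha},&\alpha\in[0,1],\\
 1,&\alpha>1 .
 \end{dcases}
\end{equation}
\end{theorem}
\vspace{0.5\baselineskip}

The achievability of \eqref{eq:d} is \cite[Theorem~1]{KYGY}. It follows
from the first assertion because $d^*=d$ for $\alpha>1$, and
\begin{equation*}
 d^*-d=\frac{2\alpha(1-\alpha)}{3(3-2\alpha)}\ge0
 \quad\text{for }\alpha\in[0,1].
\end{equation*}

We turn to the proof. All the randomness of the channel is collected in a
single number. With maxima taken also over $t=1,2,3$, let
\begin{align*}
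 K_0&\defeq\max\Bigl\{\norm{\Sm_t},\norm{\Sm_t^{-1}},
 \frac1{\abs{h_{t1}}},\frac1{\abs{g_{t1}}},\abs{e_t},\abs{b_t}\Bigr\},\\
 K&\defeq\max\bigl\{1,\,K_0,\,\norm{\dv_t}/\rho,\,\norm{\ev_t}/\rho\bigr\}.
\end{align*}
We show that every pair of messages is decoded correctly whenever
\begin{equation}\label{eq:good}
 10K^2<\Delta .
\end{equation}
Steps 1--3 assume \eqref{eq:good} and are deterministic. By symmetry it
is enough to treat receiver~1.

\subsubsection{Interference and power}
The precoders are unitary and $\rho\le1$, so
$\norm{\uv_t+\vv_t}\le2\sqrt2A_t\le3A_t$. Let $\wv,\wv'$ be the columns
of $\Wm_t$. Since $\gv_t^\T\wv=\ev_t^\T\wv$,
\begin{equation}\label{eq:leak}
 \abs{\theta_t}\le\abs{\ev_t^\T\wv}\,A_t+\abs{\gv_t^\T\wv'}\,\rho A_t
 \le2K\rho A_t ,
\end{equation}
and $\abs{\eta_t}$ obeys the same bound. As $\rho A\ge1$, this gives
$\abs{c_t}\le2K\rho A+1\le3K\rho A$. Hence
\begin{equation*}
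 \norm{\xv_t}\le3A+3K\Delta A\le6K\Delta A\le\Delta^2A=\sqrt P ,
\end{equation*}
and no input is replaced by zero.

\subsubsection{Recovering the integers}
For $t=2,3$, \eqref{eq:x} and $A_t=1/\rho$ give
\begin{align*}
 \abs*{\frac{\rho\,y_t}{\Delta h_{t1}}-c_t}
 &=\frac{\rho\,\abs{\hv_t^\T(\uv_t+\vv_t)+e_t}}{\Delta\abs{h_{t1}}}\\
 &\le\frac{\rho K}{\Delta}\Bigl(\frac{3K}{\rho}+K\Bigr)
 \le\frac{4K^2}{\Delta}<\frac12 .
\end{align*}
So \eqref{eq:dec1} returns $\hat c_t=c_t$.

\subsubsection{Recovering the data}
It follows that
\begin{align*}
 \tilde{\yv}_1-\Sm_1\uv_1&=
 \begin{bmatrix}e_1+\eta_1-\rnd{\eta_1}\\
 \rnd{\theta_1}-\theta_1\end{bmatrix},\\
 \tilde{\yv}_t-\Sm_t\uv_t&=
 \begin{bmatrix}e_t+\eta_t\\-\theta_t\end{bmatrix},\qquad t=2,3 .
\end{align*}
The first vector has norm at most $K+2\le5K$. The other two have norm at
most $5K$, by \eqref{eq:leak} with $\rho A_t=1$. In all three slots,
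therefore,
\begin{equation*}
 \norm*{\Delta^{-1}\Wm_t^\He\Sm_t^{-1}\tilde{\yv}_t-\tilde{\uv}_t}
 \le\frac{5K^2}{\Delta}<\frac12 ,
\end{equation*}
and \eqref{eq:dec2} returns $\tilde{\uv}_t$.

\subsubsection{Error probability}
By \eqref{eq:mse} and $\rho\ge\sigma$, each of the six variables
$\norm{\dv_t}^2/\rho^2$, $\norm{\ev_t}^2/\rho^2$ has mean at most $m$.
Markov's inequality gives, for every pair of messages,
\begin{equation}\label{eq:pe}
 P_e\le\PP(10K^2\ge\Delta)\le\PP(10K_0^2\ge\Delta)+\frac{60m}{\Delta}.
\end{equation}
The variable $K_0$ is almost surely finite and its law does not depend on
$P$. Since $\Delta\to\infty$, the bound tends to $0$.

\subsubsection{Rate}
For $B\ge1$, the number of $a\in\ZZ[i]$ with $\Delta\abs{a}\le B$ lies
between $B^2/(2\Delta^2)$ and $9B^2$, as one sees from the inscribed and
circumscribed squares. Its logarithm is thus $2\log B+O(\log\Delta)$. The
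six coordinates of a message have the bounds
$B=A,\ \rho A,\ 1/\rho,\ 1,\ 1/\rho,\ 1$, whose product is $A^2/\rho$.
Since $1/\rho^2=\min\{\sigma^{-2},A^2\}$,
\begin{align*}
 3R(P)&=2\log A^2+\log(1/\rho^2)+O(\log\Delta)\\
 &=\bigl(2+\min\{\alpha_P,1\}\bigr)\log P+O(\log\log P).
\end{align*}
So $R(P)/\log P\to d^*$. Any smaller DoF is obtained by discarding
messages, which does not affect \eqref{eq:pe}. This proves
Theorem~\ref{th:main}. \hfill$\blacksquare$

\section{Example: Doppler Fading Process}

In the example of \cite[Section~V]{KYGY}, the fading is band-limited to
$[-F,F]$ with $F<\frac12$ and is learned from noisy pilots, so that even
the past states are imperfectly known. All terminals share a prediction
$\hat{\Sm}_t$ before slot $t$ and an estimate $\tilde{\Sm}_t$ after it,
with
\begin{equation*}
 \EE\norm{\Sm_t-\hat{\Sm}_t}^2=O(\sigma^2),\quad
 \EE\norm{\Sm_t-\tilde{\Sm}_t}^2=O(P^{-1}),
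\end{equation*}
where $\sigma^2=P^{-(1-2F)}$; see also \cite[Lemma~1]{CJKR}. We take
these two bounds as the description of the example.

Run the scheme with $\tilde{\Sm}_t$ in the role of $\Sm_t$, and count
$(\Sm_t-\tilde{\Sm}_t)\xv_t$ as noise. Steps 1--3 used only the size of
the noise. They remain valid if $\abs{e_t}$ and $\abs{b_t}$ in $K_0$ are
increased by $\sqrt P\norm{\Sm_t-\tilde{\Sm}_t}$, because
$\norm{\xv_t}\le\sqrt P$ always. This added term and
$\norm{\tilde{\Sm}_t-\hat{\Sm}_t}/\rho$ have bounded second moments. By
continuity, the first four quantities in $K_0$, now computed from
$\tilde{\Sm}_t$ and read as $\infty$ when undefined, converge in
probability to their values at $\Sm_t$. Thus \eqref{eq:good} still has
probability tending to $1$, and each user achieves $1-\frac23F$ degrees
of freedom.

\section{Conclusion}

We proved the theorem of \cite{KYGY}, in the stronger form found in
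\cite{YKGY,GJ}, with an explicit code of length three. Because the
rounded interference is its own channel symbol, there is no quantizer
index and no multicast code. Because the data lie on a grid, there is no
random codebook, and it does not matter that the rounding error is
non-Gaussian and depends on the signal. What remains is the single
condition \eqref{eq:good}. The code meets a peak power constraint, and
its error bound holds for every pair of messages. We have not examined
whether the schemes for more than two users \cite{KGZE} can be shortened
in the same way.

\begin{thebibliography}{9}

\bibitem{CJKR}
G.~Caire, N.~Jindal, M.~Kobayashi, and N.~Ravindran, ``Multiuser MIMO
achievable rates with downlink training and channel state feedback,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.

\bibitem{MAT}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state
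information is still very useful,'' \emph{IEEE Trans. Inf. Theory},
vol.~58, no.~7, 2012.

\bibitem{KYGY}
M.~Kobayashi, S.~Yang, D.~Gesbert, and X.~Yi, ``On the degrees of freedom
of time correlated MISO broadcast channel with delayed CSIT,'' in
\emph{Proc. IEEE ISIT}, 2012, arXiv:1202.1909.

\bibitem{YKGY}
S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of freedom of
time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE
Trans. Inf. Theory}, vol.~59, no.~1, 2013, arXiv:1203.2550.

\bibitem{GJ}
T.~Gou and S.~A. Jafar, ``Optimal use of current and outdated channel
state information: Degrees of freedom of the MISO BC with mixed CSIT,''
\emph{IEEE Commun. Lett.}, vol.~16, no.~7, 2012, arXiv:1203.1301.

\bibitem{CE}
J.~Chen and P.~Elia, ``Toward the performance versus feedback tradeoff
for the two-user MISO broadcast channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, no.~12, 2013, arXiv:1306.1751.

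\bibitem{YYGK}
X.~Yi, S.~Yang, D.~Gesbert, and M.~Kobayashi, ``The degrees of freedom
region of temporally-correlated MIMO networks with delayed CSIT,''
arXiv:1211.3322, 2012.

\bibitem{KGZE}
P.~de~Kerret, D.~Gesbert, J.~Zhang, and P.~Elia, ``Optimal DoF of the
$K$-user broadcast channel with delayed and imperfect current CSIT,''
arXiv:1604.01653, 2016.

\bibitem{Floor}
P.~A. Floor, A.~N. Kim, N.~Wernersson, T.~A. Ramstad, M.~Skoglund, and
I.~Balasingham, ``Zero-delay joint source-channel coding for a bivariate
Gaussian on a Gaussian MAC,'' arXiv:1101.5716, 2011.

\end{thebibliography}

\end{document}
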